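\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{algorithm}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\poly}{poly}

\title{Private Release of Marginals via Rank-One Updates:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-way marginal query on a database of $n$ rows and $d$ binary attributes counts the rows that take prescribed values on $k$ of the attributes. Dwork, Nikolov and Talwar proved that these queries can be answered with differential privacy, in time $\poly(d^k,n)$, with average error $O(\sqrt n\,d^{\lceil k/2\rceil/4})$ under any given distribution on queries. They also obtained a worst-case bound that is larger by logarithmic factors.

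We give a short and elementary proof of both results. The mechanism repeats one step: it samples a query and a sign, and makes an explicit rank-one update to a matrix. A log-determinant potential and a change of measure give a single inequality, from which the average error bound, its tail bound and the worst-case bound all follow. The worst-case bound improves by logarithmic factors. The proof uses no semidefinite programming, Grothendieck inequality, Gaussian concentration, dimension reduction or boosting. The only theorem it imports is the composition theorem for differential privacy.
\end{abstract}

\section{Introduction}

Much of what is published about a sensitive data set consists of marginals, the tables that record how many people have each combination of values on a few attributes. Formally, a database is a multiset of $n$ rows from $\{-1,1\}^d$. A $k$-way marginal query fixes the values of $k$ attributes and asks how many rows have those values. The goal is to answer all such queries under $(\eps,\delta)$-differential privacy~\cite{DMNS,DKMMN}, with small additive error and in time polynomial in $n$ and $d^k$.

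Two general mechanisms each meet half of this goal. Adding independent Gaussian noise is efficient, but the error is $\tilde O(d^{k/2})$ however small the database is.\footnote{In informal discussion we suppress $\eps$ and $\delta$, and $\tilde O$ hides logarithmic factors. Theorems~\ref{thm:intro-avg} and~\ref{thm:intro-max} assume $\delta\le 1/2$ and the standing conventions of Section~\ref{sec:dp}.} Private multiplicative weights~\cite{HR} has error $\tilde O(\sqrt n\,d^{1/4})$, but it stores a weight for each of the $2^d$ possible rows. Dwork, Nikolov and Talwar~\cite{DNT} showed that the second bound can be reached efficiently for $k=2$, and they extended their result to every $k$. The purpose of this paper is to give a simpler proof of their theorem. We write $\err(q)$ for the absolute error on query $q$.

\begin{theorem}[{\cite[Theorem 1.1]{DNT}}]\label{thm:intro-avg}
For each distribution $p$ on $k$-way marginal queries, some $(\eps,\delta)$-differentially private mechanism runs in time $\poly(d^k,n)$ and, on every database of $n$ rows, has
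\[
\E\ \E_{q\sim p}[\err(q)]
=O\!\left(\frac{\sqrt n\; d^{\lceil k/2\rceil/4}\,(\log 1/\delta)^{1/4}}{\sqrt\eps}\right).
\]
\end{theorem}

The detailed form of this result, \cite[Theorem 4.5]{DNT}, bounds the mean squared error on parity queries both in expectation and with a sub-Gaussian tail. Our Theorem~\ref{thm:main} contains all of these statements, with explicit constants that do not depend on $k$.

Running the same mechanism for a different number of rounds controls the error on every query.

\begin{theorem}\label{thm:intro-max}
Some $(\eps,\delta)$-differentially private mechanism runs in time $\poly(d^k,n)$ and, on every database of $n$ rows, with probability at least $1-e^{-d}$ answers all $k$-way marginal queries with
\[
\max_q\ \err(q)
=O\!\left(\frac{\sqrt n\; d^{\lceil k/2\rceil/4}\,(k\log d)^{1/2}\,(\log 1/\delta)^{1/4}}{\sqrt\eps}\right).
\]
\end{theorem}

This implies the worst-case result of~\cite[Theorems 1.2 and 5.7]{DNT}. There the logarithmic factor is $(k\log d+\log 1/\delta)^{1/2}(\log n)^{1/4}(k\log d)^{3/4}$, the success probability is constant, and $2^{-n}\le\delta\le n^{-2}$ and $d\le 2^n$ are assumed.

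\subsection{Techniques}

The proof in~\cite{DNT} adds Gaussian noise to the answers and projects the result onto a semidefinite relaxation of the set of consistent answers. The projection is computed by the Frank--Wolfe method, which solves a semidefinite program in each iteration. The error is bounded by the Gaussian width of the relaxation, which is estimated through Grothendieck's inequality, and the tail bound comes from Gaussian concentration. Worst-case error takes three more steps: Johnson--Lindenstrauss compression of the solution, a generalization bound, and private boosting~\cite{DRV}.

We keep one observation from that proof. A query on $k$ attributes is the product of two queries on at most $\lceil k/2\rceil$ attributes. The answers are therefore entries of a positive semidefinite matrix of order $N=O(d^{\lceil k/2\rceil})$. Everything else is replaced by two computations.

The first concerns a predictor that guesses all the answers. In each of $T$ rounds it receives a query and a sign, which tells it to raise or lower its guess for that query. It responds with one rank-one update of an $N\times N$ matrix $W$. The determinant of such an update has a closed form. It shows that, whatever the feedback, the signed errors on the queries received add up to at most $6\sqrt{NT}$.

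The second concerns the feedback, which we draw with probability proportional to the exponential of the signed error. This is private, and the normalizing constant of each draw is a moment generating function of the current errors. When we compute the expected product of the normalizing constants, they cancel against the probability of the run. What remains is the exponential of the sum that the first computation bounds. The resulting inequality~\eqref{eq:key} gives mean squared error when the exponent is small, and maximum error when it is large.

\subsection{Related Work}

The projection method of~\cite{DNT} builds on Nikolov, Talwar and Zhang~\cite{NTZ}. Cohen-Addad, d'Orsi, Epasto, Mirrokni and Zhong~\cite{CDEMZ} revisit it for the uniform distribution on queries. In that case a short spectral-norm estimate can replace Grothendieck's inequality when $k$ is even. For odd $k$ they use sum-of-squares certificates to reduce the error to $\tilde O(\sqrt n\,d^{k/8})$, an improvement that we do not recover. Their statements cover neither arbitrary distributions nor worst-case error.

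Driving an online learner with privately chosen queries is the method of Hardt and Rothblum~\cite{HR}, Gupta, Roth and Ullman~\cite{GRU}, and Hardt, Ligett and McSherry~\cite{HLM}. Our sampling step is the exponential mechanism of McSherry and Talwar~\cite{MT}, which also supplies the updates in the private mirror descent of~\cite{GGP}. The cancellation of normalizing constants is an instance of the familiar fact that a likelihood ratio has mean one.

The regret rate $O(\sqrt{NT})$ is not new. Hazan, Kale and Shalev-Shwartz~\cite{HKS} obtained it up to a logarithmic factor, and Christiano~\cite{Chr} removed that factor; see also~\cite{MHT}. From Christiano we take the idea of using the log-determinant of a moment matrix shifted by the identity. His algorithm solves a convex program in each round, and his analysis goes through entropies of Gaussians. We use a clipped rank-one step instead, and prove the bound from scratch. Rank-one log-determinant updates are themselves standard in covariance selection~\cite{SK} and metric learning~\cite{DKJSD}.

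The closest mechanism we know is that of Ferrando, Fuentes, Mullins, Musco and Sheldon~\cite{FFMMS}. It selects covariance entries with the exponential mechanism, measures them with Gaussian noise, and recomputes a maximum-determinant fit. They prove privacy and study accuracy experimentally. Log-determinants also appear in private cut release~\cite{EKKL,LM}, where they stabilize the semidefinite program that searches for a badly answered cut. What we add is the combination of a closed-form predictor with the analysis of Section~\ref{sec:mech}, and the proof of the theorems above that results from it.

\section{Preliminaries}

\subsection{Notation}

We write $W\succ0$ when $W$ is symmetric positive definite, and $M\succeq I$ when $M-I$ is positive semidefinite. The standard basis vectors are $\mathbf e_i$. Throughout, $d\ge2$, $1\le k\le d$, and $r=\lceil k/2\rceil$. Running time counts operations on real numbers; Remark~\ref{rem:bits} deals with rounding.

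\subsection{Differential Privacy}\label{sec:dp}

Two databases are \emph{neighbors} if one results from the other by adding, deleting or changing a row. A mechanism $\mathcal M$ is \emph{$(\eps,\delta)$-differentially private} if
\[
\Pr[\mathcal M(D)\in S]\le e^\eps\Pr[\mathcal M(D')\in S]+\delta
\]
for all neighbors $D,D'$ and all events $S$. As in~\cite{DNT}, the mechanism is given $n$. Our mechanisms are private on all databases and accurate on those with at most $n$ rows.

We use the noise parameter $c$ of~\cite{DNT}, and assume that
\begin{equation}\label{eq:range}
0<\delta<1,\qquad 0<\eps\le 4+8\ln(1/\delta),\qquad
c=\frac{1+\sqrt{2\ln(1/\delta)}}{\eps}.
\end{equation}
This includes the usual range $\eps\le1$.\footnote{An upper limit on $\eps$ is implicit in~\cite{DNT}. Beyond~\eqref{eq:range}, the expected privacy loss $1/(2c^2)$ of their Gaussian step already exceeds $\eps$. Without any limit Theorem~\ref{thm:intro-avg} is false. For $k=n=1$, $\delta=1/10$ and $\eps=C\sqrt d$ with $C$ a large constant, it would recover $99\%$ of the bits of the only row with probability $1/2$, and by counting this requires $\eps=\Omega(d)$.} When $\delta\le1/2$ we have $c\le3\sqrt{\ln(1/\delta)}/\eps$. For $\eps>1$ our running times carry a further factor of at most $O(\eps)$. We suppress it, as~\cite{DNT} do with the same factor in their iteration count.

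The one result we use without proof is the advanced composition theorem of~\cite{DRV}. The following form is obtained from Propositions 1.3 and 1.4 and the composition lemma of Bun and Steinke~\cite{BS}.

\begin{lemma}\label{lem:comp}
Run $T$ algorithms in sequence on one database. Suppose each is $(\eps_0,0)$-differentially private for every fixed value of the earlier outputs, and put $\mu=\eps_0\sqrt T$. Then, for every $\delta\in(0,1)$, any function of the outputs is $\bigl(\mu^2/2+\mu\sqrt{2\ln(1/\delta)},\,\delta\bigr)$-differentially private.
\end{lemma}

\subsection{Marginals and Parities}

A query is a function $q:\{-1,1\}^d\to[-1,1]$. Its answer on a database $D$, and its normalized answer, are
\[
q(D)=\sum_{x\in D}q(x),\qquad y(q)=q(D)/n.
\]
For $S\subseteq[d]$ and $\beta\in\{-1,1\}^S$, the \emph{marginal} on $(S,\beta)$ is $\prod_{i\in S}\mathbf 1[x_i=\beta_i]$, and the \emph{parity} on $S$ is $\prod_{i\in S}x_i$. Let $\Q_j$ be the list of all marginals and all parities with $|S|\le j$. The constant function $1$ is listed twice, once as each kind. We answer every query in $\Q=\Q_k$, and we put $m=|\Q|$.

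\begin{lemma}\label{lem:split}
Write $\Q_r=(f_1,\dots,f_N)$. Then $N\le11d^r$ and $m\le 11d^k$, and every $q\in\Q$ equals $f_if_j$ for an explicit pair $i\ne j$.
\end{lemma}

\begin{proof}
For every $j$ we have $|\Q_j|=\sum_{l\le j}(2^l+1)\binom dl\le d^j\sum_{l\ge0}(2^l+1)/l!=(e^2+e)d^j<11d^j$. If the set $S$ of $q$ is nonempty, split it into two disjoint parts of size at most $r$. The parts are different sets, and $q$ is the product of the corresponding two marginals or parities. If $S$ is empty, use the two copies of $1$.
\end{proof}

\section{The \textsc{SignFeedback} Mechanism and Predictors}\label{sec:mech}

This section turns any predictor with small regret into an accurate private mechanism. It uses no property of marginals.

\subsection{Predictors}

A \emph{history} is a sequence of pairs $(q,s)\in\Q\times\{-1,1\}$. A \emph{predictor} is a deterministic rule that maps each history to a vector of guesses in $[-1,1]^\Q$. It has no access to the database. Along a history $(q_1,s_1),\dots,(q_T,s_T)$, let $h_t$ be the vector of guesses made after the first $t-1$ pairs, and let $\xi_t=y-h_t$ be its error.

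\begin{definition}
A predictor has \emph{regret at most $R$ over $T$ rounds} if, for every database with at most $n$ rows and every history of length $T$,
\[
\sum_{t=1}^T s_t\,\xi_t(q_t)\le R.
\]
\end{definition}

\subsection{Sampling the Feedback}

Algorithm~\ref{alg:mech} favors pairs $(q,s)$ for which $q$ has a large error and $s$ is the sign of that error.

\begin{algorithm}[ht]
\caption{\textsc{SignFeedback}}\label{alg:mech}
\begin{algorithmic}
\REQUIRE \emph{(Public)} a predictor, a distribution $p$ on $\Q$, a number of rounds $T$
\REQUIRE \emph{(Private)} the normalized answers $y$
\STATE Put $\nu=n/(8c)$ and $\gamma=\nu/\sqrt T$.
\FOR{$t=1$ \TO $T$}
\STATE Obtain the guesses $h_t$ from the predictor, and put $\xi_t=y-h_t$.
\STATE Draw $(q_t,s_t)$, giving the pair $(q,s)$ probability proportional to $p(q)\exp(\gamma s\,\xi_t(q))$.
\STATE Pass $(q_t,s_t)$ to the predictor.
\ENDFOR
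\STATE \textbf{Output} $\hat y=\frac nT\sum_{t=1}^T h_t$.
\end{algorithmic}
\end{algorithm}

The normalized error of the output is $\bar\xi=y-\hat y/n=\frac1T\sum_t\xi_t$. For $\xi\in\R^\Q$ define
\[
Z(\xi)=\E_{q\sim p}\cosh(\gamma\,\xi(q))=\sum_{q,s}\frac{p(q)}2\exp(\gamma s\,\xi(q)).
\]

\begin{theorem}\label{thm:mech}
\textsc{SignFeedback} is $(\eps,\delta)$-differentially private. If the predictor has regret at most $R$ over $T$ rounds, then on every database with at most $n$ rows,
\begin{equation}\label{eq:key}
\E\bigl[Z(\bar\xi)^T\bigr]\le\exp(\gamma R).
\end{equation}
\end{theorem}

\begin{proof}
We begin with privacy. The pairs drawn before round $t$ determine $h_t$. Passing to a neighboring database moves each $y(q)$ by at most $2/n$. This changes each sampling weight, and hence the sum of the weights, by a factor of at most $\exp(2\gamma/n)$. So each round is $(4\gamma/n,0)$-differentially private. The output is a function of the pairs drawn, so Lemma~\ref{lem:comp} applies with $\mu=4\nu/n=1/(2c)$. By~\eqref{eq:range},
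\[
\mu\sqrt{2\ln(1/\delta)}\le\frac\eps2
\qquad\text{and}\qquad
\frac{\mu^2}2\le\frac{\eps^2}{8+16\ln(1/\delta)}\le\frac\eps2 .
\]

For accuracy, note that the weights in round $t$ sum to $2Z(\xi_t)$. A history of length $T$ therefore occurs with probability
\[
\prod_{t=1}^T\frac{p(q_t)}2\cdot\frac{\exp(\gamma s_t\xi_t(q_t))}{Z(\xi_t)} .
\]
Multiply by $\prod_tZ(\xi_t)$ and sum over all histories:
\[
\E\prod_{t=1}^TZ(\xi_t)
=\sum_{\text{histories}}\Bigl(\prod_{t=1}^T\frac{p(q_t)}2\Bigr)\exp\Bigl(\gamma\sum_{t=1}^Ts_t\xi_t(q_t)\Bigr)
\le\exp(\gamma R).
\]
The last step holds because each exponential is at most $\exp(\gamma R)$ and the coefficients $\prod_tp(q_t)/2$ sum to $1$. Finally, $Z(\bar\xi)^T\le\prod_tZ(\xi_t)$ by H\"older's inequality with $T$ equal exponents.
\end{proof}

\section{An Efficient Predictor for Marginals via Rank-One Updates}\label{sec:pred}

For each query $q=f_if_j$, factored as in Lemma~\ref{lem:split}, let $v_q=(\mathbf e_i+\mathbf e_j)/\sqrt2\in\R^N$. Given a database with at most $n$ rows, form the matrix $\frac1n\sum_{x\in D}f(x)f(x)^\top$, where $f=(f_1,\dots,f_N)^\top$. It is positive semidefinite and its diagonal entries are at most $1$. Raise every diagonal entry to $2$, and call the result $M$. Each of these entries went up by at least $1$, so
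\begin{equation}\label{eq:M}
M\succeq I,\qquad \tr M=2N,\qquad v_q^\top Mv_q=2+y(q)\in[1,3].
\end{equation}

The matrix $M$ appears only in the analysis. The predictor keeps a matrix $W$ and treats $W^{-1}$ as its estimate of $M$. We write $\operatorname{clip}(b)$ for the point of $[1,3]$ nearest to $b$.

\begin{algorithm}[ht]
\caption{\textsc{RankOne}}\label{alg:pred}
\begin{algorithmic}
\REQUIRE a number of rounds $T\ge4N$
\STATE Put $\eta=\frac13\sqrt{N/T}$ and $W=I$.
\STATE \textbf{Guess} $h(q)=\operatorname{clip}(v_q^\top W^{-1}v_q)-2$ for every $q\in\Q$.
\STATE \textbf{On receiving} $(q,s)$, put $b=v_q^\top W^{-1}v_q$ and $g=\operatorname{clip}(b)$, and update
\[
W\leftarrow W+\theta\,v_qv_q^\top,\qquad\text{where}\quad \theta=\frac1g-\frac1b-\eta s .
\]
\end{algorithmic}
\end{algorithm}

The update replaces the estimate $b$ by $1/(1/g-\eta s)$. In other words, it clips the estimate and then moves it a little in the direction $s$.

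\begin{lemma}\label{lem:regret}
\textsc{RankOne} keeps $W\succ0$ and has regret at most $6\sqrt{NT}$ over $T$ rounds. Each round takes $O(N^2+m)$ operations.
\end{lemma}

\begin{proof}
Consider one update $W'=W+\theta vv^\top$, where $v=v_q$ and $W\succ0$. Since $\eta\le1/6$ and $g\le3$, we have $|\eta sg|\le1/2$. The matrix $W^{-1/2}W'W^{-1/2}$ is the identity plus a matrix of rank at most one. All of its eigenvalues are $1$, except possibly
\[
1+\theta b=\frac bg\,(1-\eta sg)>0 .
\]
Hence $W'\succ0$ and $\det W'=(1+\theta b)\det W$.

Now fix a database with at most $n$ rows, and define the potential
\[
\Phi(W)=\tr(MW)-\ln\det W .
\]
By~\eqref{eq:M}, $\Phi(I)=2N$. Also $\Phi(W)\ge\tr W-\ln\det W\ge N$ for every $W\succ0$, because $\lambda-\ln\lambda\ge1$ for each eigenvalue $\lambda$. So the potential never falls more than $N$ below its initial value.

Put $a=v^\top Mv$ and $\ell(z)=a/z+\ln z$. One update changes the potential by
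\[
\Phi(W')-\Phi(W)=\theta a-\ln(1+\theta b)
=\ell(g)-\ell(b)-\eta sa-\ln(1-\eta sg).
\]
The function $\ell$ decreases on $(0,a]$ and increases on $[a,\infty)$. Since $a\in[1,3]$, the clipped value $g$ lies between $b$ and $a$, and so $\ell(g)\le\ell(b)$. Using $-\ln(1-z)\le z+z^2$ for $|z|\le1/2$, we get
\[
\Phi(W')-\Phi(W)\le-\eta s\,(a-g)+9\eta^2 .
\]
By~\eqref{eq:M}, $a-g=y(q)-h(q)$. Summing over the $T$ rounds gives $-N\le-\eta\sum_ts_t\xi_t(q_t)+9\eta^2T$, that is,
\[
\sum_{t=1}^Ts_t\xi_t(q_t)\le\frac N\eta+9\eta T=6\sqrt{NT}.
\]

As for the cost, the new inverse is $W^{-1}-\frac{\theta}{1+\theta b}\,W^{-1}vv^\top W^{-1}$, and each guess reads three entries of it.
\end{proof}

The main theorem now follows. For a distribution $p$ on $\Q$, write $\MSE=\E_{q\sim p}|\hat y(q)-q(D)|^2$. This is a random variable, since it depends on the output $\hat y$.

\begin{theorem}\label{thm:main}
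There is an $(\eps,\delta)$-differentially private mechanism that takes any public distribution $p$ on $\Q$, runs in time $\poly(d^k,n)$, and on every database with at most $n$ rows satisfies
\[
\E[\MSE]\le640\,cn\,d^{r/2}
\]
and, for every $u>0$,
\[
\Pr\bigl[\MSE>640\,cn\,d^{r/2}+16\,cn\,u\bigr]\le\exp(-u^2/4).
\]
\end{theorem}

\begin{proof}
Run \textsc{SignFeedback} with \textsc{RankOne} for $T=4N+\lceil\nu^2\rceil$ rounds. Theorem~\ref{thm:mech} gives privacy. By~\eqref{eq:range} we have $\nu^2\le\eps n^2/16$, so Lemma~\ref{lem:regret} gives the running time.

Let $V=\E_{q\sim p}\,\bar\xi(q)^2=\MSE/n^2$. Then $V\le4$, and $\gamma\le1$ by the choice of $T$. Since $\cosh z\ge1+z^2/2$, and $1+z\ge e^{z/2}$ for $0\le z\le2$,
\[
Z(\bar\xi)\ge1+\gamma^2V/2\ge\exp(\gamma^2V/4).
\]
We have $\gamma^2T=\nu^2$, and $\gamma R=6\nu\sqrt N$ for $R=6\sqrt{NT}$. Thus~\eqref{eq:key} gives
\[
\E\exp(\nu^2V/4)\le\exp(6\nu\sqrt N).
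\]
Jensen's inequality yields $\E V\le24\sqrt N/\nu$. Markov's inequality yields $V\le24\sqrt N/\nu+u^2/\nu^2$, except with probability at most $\exp(-u^2/4)$. To return to $\MSE$, multiply by $n^2$ and use
\[
24n^2\sqrt N/\nu=192\,cn\sqrt N\le640\,cn\,d^{r/2},
\qquad n^2u^2/\nu^2=64c^2u^2 .
\]
This proves the bound on the expectation. If $4cu\le n$, then $64c^2u^2\le16cnu$, and the tail bound follows. If $4cu>n$, then $16cnu>4n^2\ge\MSE$, and the event in the tail bound is empty.
\end{proof}

Theorem~\ref{thm:intro-avg} is immediate, because $\E\,\E_{q\sim p}[\err(q)]\le\sqrt{\E[\MSE]}$ and $c=O(\sqrt{\log(1/\delta)}/\eps)$.

\begin{remark}[Finite precision]\label{rem:bits}
Rounding affects only the constants, here and in the next section. Take $\eta=1/\lceil3\sqrt{T/N}\rceil$, and round each $\theta$ up to a multiple of $\eta^2$. This keeps $W\succ0$, does not lower $\det W$, and adds at most $3\eta^2$ to $\tr(MW)$. The regret is therefore at most $N/\eta+12\eta T\le8\sqrt{NT}$. Since $\theta\le2$, we have $\tr W\le N+2T$. So the entries of $W$ are multiples of $\eta^2/2$ of size at most $N+2T$, and all guesses are rationals of polynomial length.

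Next, compute the sampling weights to within a factor $\exp(\pm\zeta)$, where $\zeta=\gamma\min\{1/n,R/T\}$. This adds at most $4\zeta\le4\gamma/n$ to the privacy parameter of a round, which is offset by halving $\nu$. It adds at most $2\zeta T\le2\gamma R$ to the exponent in~\eqref{eq:key}.
\end{remark}

\section{Worst Case Error without Boosting}

When $p$ is uniform, one large error is enough to make $Z$ large. The worst-case bound therefore needs only a new choice of $T$.

\begin{theorem}\label{thm:max}
There is an $(\eps,\delta)$-differentially private mechanism that runs in time $\poly(d^k,n)$ and, on every database with at most $n$ rows, satisfies
\[
\max_{q\in\Q}|\hat y(q)-q(D)|\le50\,d^{r/4}\sqrt{cn\ln(2m)}
\]
both in expectation and with probability at least $1-(2m)^{-4N}$.
\end{theorem}

\begin{proof}
Put $L=\ln(2m)$, $\tau=\nu\sqrt N/L$ and $\alpha=\sqrt{N/\tau}=L\sqrt\tau/\nu$. We show that the normalized error is at most $9\alpha$. This suffices, because
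\[
9n\alpha=9N^{1/4}\sqrt{8cnL}\le50\,d^{r/4}\sqrt{cnL}.
\]

If $\tau<4N$, then $\alpha>1/2$, and it is enough to output $\hat y=0$. Otherwise run \textsc{SignFeedback} with \textsc{RankOne}, with $p$ uniform on $\Q$ and $T=\lceil\tau\rceil$. Then $4N\le\tau\le T\le2\tau\le N+\nu^2$, so privacy and running time follow as before.

The largest term in the sum defining $Z$ shows that $Z(\bar\xi)\ge\exp(\gamma\|\bar\xi\|_\infty-L)$. With $R=6\sqrt{NT}$, inequality~\eqref{eq:key} becomes
\[
\E\exp\bigl(\gamma T\|\bar\xi\|_\infty\bigr)\le\exp(TL+\gamma R).
\]
By Jensen's inequality, $\E\|\bar\xi\|_\infty\le L/\gamma+R/T$. By Markov's inequality, $\|\bar\xi\|_\infty\le2L/\gamma+R/T$ except with probability at most $\exp(-TL)\le(2m)^{-4N}$. Finally,
\[
L/\gamma=L\sqrt T/\nu\le\sqrt2\,\alpha,\qquad R/T=6\sqrt{N/T}\le6\alpha,
\]
and $2\sqrt2+6<9$.
\end{proof}

Theorem~\ref{thm:intro-max} follows, since $\ln(2m)=O(k\log d)$ and $N\ge d$.

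\section{Conclusion}

The average and worst-case bounds of Dwork, Nikolov and Talwar are two consequences of inequality~\eqref{eq:key}. The structure of marginals entered only through Lemma~\ref{lem:split}. The same proofs thus apply to the pairwise products of any $N$ efficiently computable features with values in $[-1,1]$. Unlike the average-error mechanism of~\cite{DNT}, ours makes no attempt to keep its answers inside a semidefinite relaxation, and the error bounds do not require it.

The exponent $\lceil k/2\rceil$ comes entirely from the predictor. Christiano~\cite{Chr} asked whether efficient online prediction can do better. By Theorem~\ref{thm:mech}, any such improvement in regret would carry over to the private release of marginals, for both average and worst-case error.

\end{document}
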